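\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ll}{{\mathcal L}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\dsup}{d_{\text{\rm sup}}}
\newcommand{\dinf}{d_{\text{\rm inf}}}

\title{Spectral metrics and the growth of powers in subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kellendonk, Lenz and Savinien characterized bounded powers in minimal aperiodic subshifts by the Lipschitz equivalence of an infimum and a supremum metric. We extend this characterization to all subshifts and determine exactly the weight functions for which it holds. When powers are unbounded, we show that their growth rate is the precise obstruction to a H\"older estimate between the two metrics, and we compute the optimal asymptotic constant in that estimate. In the Lipschitz case we find the constant up to an error term, and show that no exact formula in terms of the asymptotic size of the powers exists. We also treat the metrics defined by right-special words.
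\end{abstract}

\section{Introduction}

The powers $u^p=u\cdots u$ occurring in a subshift $\Xi$ measure how closely its sequences imitate periodic ones. If $Q(q)$ is the supremum of the exponents of words of length $q$, then $\Xi$ has {\em bounded powers} when $Q$ is bounded. Beyond that case it is natural to consider
\[
Q_\alpha=\limsup_{q\to\infty}\frac{Q(q)}{q^{\alpha-1}}\,,\qquad \alpha>1\,.
\]
For Sturmian subshifts these numbers reflect the Diophantine type of the slope.

Powers can be detected by non commutative geometry \cite{Co94}. Building on the choice functions of Pearson and Bellissard \cite{PB09}, Kellendonk and Savinien \cite{KS} attached a family of spectral triples to a subshift and a weight function $\delta$. They compared the infimum $\dinf$ and the supremum $\dsup$ of the resulting distances. For minimal subshifts with one right-special word per length, the two are Lipschitz equivalent exactly when powers are bounded. Kellendonk, Lenz and Savinien \cite[Theorem~5.1]{KLS} obtained the same equivalence for every minimal aperiodic subshift, by using privileged words in place of right-special words. Savinien \cite{Sa} carried it over to tilings. All three results assume that $\delta$ is submultiplicative and doubling.

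For unbounded powers the closest work is that of Gr\"oger, Kesseb\"ohmer, Mosbach, Samuel and Steffens \cite{GKMSS}. For Sturmian subshifts and $\delta(n)=n^{-t}$, they relate a pointwise H\"older regularity of the right-special metrics to the finiteness and positivity of $Q_\alpha$. Their characterization is complete for $1-1/\alpha<t<1$. They propose an extension to certain $S$-adic subshifts as a problem, and make a conjecture about weights with a slowly varying factor. The combinatorial side was developed further in \cite{DKMSS}.

Our aim is to describe the relation between $\dsup$ and $\dinf$ for an arbitrary subshift. The main observation is that, near a given scale, all but a few terms of the series defining $\dsup(\xi,\eta)$ come from a single periodic prefix of just one of the points $\xi,\eta$. The series is then close to a Riemann sum.

\medskip
The plan is as follows. Section~\ref{sec-sub} deals with return times and privileged words. In Section~\ref{sec-tree} we set up the approximation graphs without assuming minimality, and count their branching points. The metrics are computed in Section~\ref{sec-met}. Unless stated otherwise, they are those defined by privileged words.

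In Section~\ref{sec-char} we give a criterion for the estimate $\dsup\le C\dinf^{\,r}$ (Theorem~\ref{thm-crit}), and deduce the general form of the theorem of \cite{KLS}. Let $H(n)$ be the length of the longest subinterval of $[0,n]$ on which $\delta$ drops by a factor less than $2$.

\medskip
\noindent{\bf Theorem~\ref{thm-char}} {\em Suppose that $\delta(\lambda n)\le\delta(n)/2$ for some $\lambda$ and all $n\ge1$, and that $\liminf H(n)/n>0$. Then, for any subshift, $\dsup$ and $\dinf$ are Lipschitz equivalent if and only if there is a $p$ such that no power $u^p$ is a prefix of two different points. For every other weight this fails, already for a minimal aperiodic subshift on two letters.}
\medskip

The condition on the subshift is that of bounded powers unless there is an isolated periodic point. We also extend the theorem of \cite{KS} to minimal subshifts of linear complexity, and show that no weaker complexity bound suffices.

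Section~\ref{sec-growth} contains our main result, Theorem~\ref{thm-exact}. It is an exact formula for regularly varying weights and growth rates. For the usual weight it reads as follows.

\medskip
\noindent{\bf Corollary~\ref{cor-holder}} (case $\delta(n)=\frac1{n+1}$) {\em Let $\Xi$ be an infinite subshift without isolated periodic points, and let $\alpha>1$. Then $\dsup\le C\dinf^{1/\alpha}$ for some $C$ if and only if $Q_\alpha<\infty$, and}
\[
\limsup_{\dinf(\xi,\eta)\to0}\ \frac{\dsup(\xi,\eta)}{\dinf(\xi,\eta)^{1/\alpha}}=\frac{\alpha}{e}\,Q_\alpha^{1/\alpha}\,.
\]

The formula also holds for the Sturmian metrics of \cite{GKMSS}, and the general theorem settles their conjecture (Remark~\ref{rem-GKMSS}). Proposition~\ref{prop-sharp} shows that there is no exact formula of this kind in the Lipschitz case. We close in Section~\ref{sec-triple} with comments on the underlying spectral triples.

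\section{Subshifts}
\label{sec-sub}

A {\em subshift} is a closed set $\Xi$ of right-infinite words over a finite alphabet with $\sigma\Xi\subset\Xi$, where $\sigma$ is the shift. As in \cite{KLS}, a two-sided subshift is replaced by the set of its right halves. We assume that $\Xi$ is infinite, the finite case being trivial.

We write $\Ll$ for the language, $\xi|_n$ for the prefix of length $n$ of $\xi$, and $[w]$ for the set of points with prefix $w$. Let $\Ll^*$ be the set of words $w$ such that $[w]$ has at least two points. Factors of words in $\Ll^*$ are in $\Ll^*$, since $\sigma^{|u|}$ maps $[uw]$ injectively into $[w]$.

\subsection{Powers and return times}

For $n\in\NM=\{0,1,\dots\}$ define
\[
R_\xi(n)=\inf\{q\ge1:(\sigma^q\xi)|_n=\xi|_n\}\,,\qquad
\rho(n)=\inf\{R_\xi(n):\xi\in\Xi,\ \xi|_n\in\Ll^*\}\,.
\]
Thus $R_\xi(n)$ is the least $q$ such that $\xi|_{n+q}$ has period $q$, and it may be infinite. Both functions are non-decreasing. The non-isolated points of $\Xi$ form a non-empty closed invariant set, which contains a recurrent point. Hence $\rho$ is finite.

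If $R_\xi(n)=q<\infty$ and $\xi|_n\notin\Ll^*$, then $\sigma^q\xi=\xi$ and $\xi$ is isolated. So the condition $\xi|_n\in\Ll^*$ can be omitted when $\Xi$ has no isolated periodic point.

\begin{defn}
$\Xi$ has {\em essentially bounded powers} if there is a $p$ such that $u^p\notin\Ll^*$ for all non-empty words $u$.
\end{defn}

The next lemma is a variant of \cite[Lemma~2.1]{KLS} and \cite[Theorem~3.1]{DKMSS}.

\begin{lemma}
\label{lem-pow}
\begin{enumerate}[(i)]
\item $\Xi$ has essentially bounded powers if and only if $\inf_{n\ge1}\rho(n)/n>0$.
\item If $\Xi$ has no isolated periodic point, then this is equivalent to bounded powers, and $\limsup_n n^{1/\alpha}/\rho(n)=Q_\alpha^{1/\alpha}$ for every $\alpha>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $u^p\in\Ll^*$ then $\rho((p-1)|u|)\le|u|$. If $\rho(n)=q$ then $u^{\lfloor n/q\rfloor}\in\Ll^*$ for some $u$ of length $q$.

(ii) Now $u^{p+1}\in\Ll$ implies $u^p\in\Ll^*$, which gives the first claim. If $\Xi$ has a periodic point, both sides of the formula are infinite. Otherwise every $Q(q)$ is finite by compactness. For $q=\rho(n)$ we have $Q(q)\ge n/q$. Hence $\rho(n)\to\infty$ and $n/\rho(n)^\alpha\le Q(q)/q^{\alpha-1}$. Conversely, if $Q(q)\ge2$ then $n=(Q(q)-1)q\ge q$ satisfies $\rho(n)\le q$, so that $n/\rho(n)^\alpha\ge(Q(q)-1)/q^{\alpha-1}$.
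\end{proof}

By the theorem of Fine and Wilf \cite{FW}, a word with periods $p$ and $q$ and length at least $p+q$ has period $\gcd(p,q)$. We use it in the following form.

\begin{lemma}
\label{lem-FW}
Let $\xi|_N=\eta|_N$ and $n\ge N$. If $R_\xi(n)\le N/2$ and $R_\eta(N)\le N/2$, then these two numbers have a common value $q$, and $\xi|_{N+q}=\eta|_{N+q}$.
\end{lemma}
\begin{proof}
Put $p=R_\xi(n)$ and $q=R_\eta(N)$. The word $\xi|_N$ has periods $p$ and $q$, hence period $s=\gcd(p,q)$. So $\xi|_p$ and $\eta|_q$ are powers of $u=\xi|_s$. It follows that $\xi|_{n+p}$ and $\eta|_{N+q}$ are prefixes of $u^\infty$. By minimality of $p$ and $q$, both equal $s$.
\end{proof}

\subsection{Privileged words}

A {\em complete first return} to $u$ is a word of $\Ll$ in which $u$ occurs exactly twice, as a prefix and as a suffix. For the empty word these are the letters. The {\em privileged words} of \cite{KLS} are obtained from the empty word by iterating complete first returns. The privileged prefixes of $\xi$ therefore have the lengths
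\begin{equation}
\label{eq-rec}
n_0=0\,,\qquad n_{i+1}=n_i+R_\xi(n_i)\,,
\end{equation}
as long as these are finite. Each of them is a suffix of all the longer ones.

\subsection{A family of Toeplitz subshifts}

Our examples are built from sequences of Toeplitz type \cite{JK}; a similar family is used in \cite{DKMSS}. Let $\nu$ be the $2$-adic valuation, and let $c:\NM\to\{0,1\}$ be not eventually constant. Put $x_i=c(\nu(i))$ for $i\ge1$, and let $\Xi_c$ be the orbit closure of $x$. A {\em block} is a maximal interval on which $c$ is constant. We write $k^+$ for the least $j>k$ with $c(j)\ne c(k)$.

\begin{lemma}
\label{lem-toep}
The subshift $\Xi_c$ is minimal and aperiodic, and has the following properties.
\begin{enumerate}[(i)]
\item $R_x(n)\le2n$ for $n\ge1$.
\item If $w=x|_{2^{k^+}-1}$, then $w\,c(k)\,w$ belongs to $\Ll$ and has period $2^k$.
\item A word of $\Ll$ with period $q$ and length at least $2q$ has length less than $2^{k^++1}$, where $k=\nu(q)$.
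\item If $\rho(n)\le n/3$, there is a block $[k,k^+)$ of length at least $2$ with $2^k\le\rho(n)$ and $n<2^{k^++1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The word $x|_{2^k-1}$ follows every position divisible by $2^k$. This gives minimality and (i).

The word in (ii) has the letter $c(k)$ at the multiples of $2^k$, and $c(\nu(i))$ at the other positions $i$. It occurs in $x$ centered at position $2^j$, where $j=(k^+)^+$.

For (iii), consider an occurrence of the word in $x$. If it covers a position $i$, it also covers $i+q$ or $i-q$. If $\nu(i)=k^+$ then $\nu(i\pm q)=k$, contradicting the period. So it covers no position congruent to $2^{k^+}$ modulo $2^{k^++1}$. This proves (iii), and aperiodicity follows.

For (iv), apply (iii) with $q=\rho(n)$ and $j=\nu(q)$. It gives $2^{j+2}\le n+q<2^{j^++1}$, so $j^+\ge j+2$. Take the block containing $j$.
\end{proof}

\section{Trees and graphs}
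\label{sec-tree}

\subsection{Nodes and branches}

We treat the constructions of \cite{KLS} and \cite{KS} together. In each of them certain words $u$ are called {\em nodes}, and $[u]$ is partitioned into {\em branches}.
\begin{itemize}
\item {\em Privileged case.} The nodes are the privileged words. The branches of $u$ are the sets $[u']$, where $u'$ is a complete first return to $u$, and the singletons $\{\xi\}\subset[u]$ with $R_\xi(|u|)=\infty$.
\item {\em Right-special case.} All words of $\Ll$ are nodes. The branches of $u$ are the non-empty sets $[ua]$, where $a$ is a letter.
\end{itemize}
Points which never return do not exist in a minimal subshift. They are the only addition we make to the construction of \cite{KLS}.

A node is {\em branching} if it has at least two branches. In the second case this means that it is right-special. In the first case it means that $u\in\Ll^*$. Indeed, if $[u]=[u']$ and $q=|u'|-|u|$, then $\sigma^q[u]\subset[u']$, which forces $[u]=\{(u'|_q)^\infty\}$.

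Let $B(\xi)$ be the set of lengths of the branching nodes which are prefixes of $\xi$. For $\xi\ne\eta$, let $N(\xi,\eta)$ be the length of the longest node which is a prefix of both. The two points lie in different branches of this node. The values taken by $N(\xi,\cdot)$ are exactly the elements of $B(\xi)$.

Our upper bounds use the following condition.
\begin{quote}
$(S_K)$\quad For all $\xi$ and $a\ge1$, the branching prefixes of $\xi$ of length at least $a$ have at most $K$ different suffixes of length $a$.
\end{quote}
{\em In the privileged case $(S_1)$ holds for every subshift.} In the right-special case $(S_K)$ holds if there are at most $K$ right-special words per length, because suffixes of right-special words are right-special. Under $(S_1)$ we have
\begin{equation}
\label{eq-chain}
n'-n\ge R_\xi(n)\ge\rho(n)\qquad\text{for } n,n'\in B(\xi),\ 1\le n<n'\,.
\end{equation}

\subsection{Counting branching points}

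The first lemma is a quantitative version of \cite[Lemma~3.8]{KLS}. The second is a converse to it.

\begin{lemma}
\label{lem-low}
If $\xi|_n\in\Ll^*$ and $R_\xi(n)\le q$, then any $q$ consecutive integers in $[0,n]$ include an element of $B(\xi)$.
\end{lemma}
\begin{proof}
We may assume $q=R_\xi(n)$. In the privileged case, every $n_i\le n$ in \eqref{eq-rec} belongs to $B(\xi)$ and satisfies $n_{i+1}\le n_i+q$.

In the right-special case let $z=(\xi|_q)^\infty$, and choose $\zeta\in[\xi|_n]$ different from $z$. Let $m\ge n$ be the length of the longest common prefix of $\zeta$ and $z$. Suppose that $0\le k\le n$ and $k\equiv m$ modulo $q$. Then $\sigma^{m-k}\zeta$ agrees with $z$ on exactly the first $k$ letters, whereas $\xi$ agrees with $z$ on the first $n+q$ letters. So $\xi|_k$ is right-special.
\end{proof}

\begin{lemma}
\label{lem-up}
Assume $(S_K)$. For all $\xi$ and all integers $1\le a\le b\le3a/2$,
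\[
\#\bigl(B(\xi)\cap[a,b]\bigr)\le K\Bigl(2+\max_{a\le n\le b}\frac{n-a}{\rho(n)}\Bigr)\,.
\]
\end{lemma}
\begin{proof}
Let $n_1<\dots<n_m$, $m\ge2$, be elements of $B(\xi)\cap[a,b]$ such that all $\xi|_{n_i}$ end with the same word $w$ of length $a$. Let $q$ be the smallest of the differences $n_{i+1}-n_i$. Then $w$ has period $q$, and $(m-1)q\le n_m-n_1\le b-a\le a/2$.

The occurrences of $w$ ending at $n_1$ and at $n_m$ overlap in at least $a/2\ge q$ letters, so their union has period $q$. This union is a suffix of $\xi|_{n_m}$, hence lies in $\Ll^*$. Its length is at least $n+q$, where $n=a+(m-2)q\in[a,b]$. Therefore $\rho(n)\le q$ and $m-2\le(n-a)/\rho(n)$. There are at most $K$ possibilities for $w$.
\end{proof}

\subsection{Approximation graphs}

A {\em weight function} is any non-increasing $\delta:\NM\to(0,\infty)$ tending to $0$. A {\em choice function} is a map $\tau:\Ll\to\Xi$ such that $\tau(v)\in[v]$, and $\tau(w)=\tau(v)$ whenever $|w|>|v|$ and $\tau(v)\in[w]$. Every dense sequence in $\Xi$ defines one: let $\tau(v)$ be its first term in $[v]$.

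The {\em representative} of a branch $[w]$ is $\tau(w)$, and that of a branch $\{\xi\}$ is $\xi$. Note that $\tau(u)$ is the representative of the branch of $u$ containing it. The {\em approximation graph} has, at each node $u$, an edge of length $\delta(|u|)$ between the representatives of any two different branches of $u$.

\section{Metrics}
\label{sec-met}

Call $f\in C(\Xi)$ {\em admissible} if its values at the ends of each edge differ by at most the length of that edge. Following \cite{KS,KLS}, put
\[
d_\tau(\xi,\eta)=\sup_{f\text{ admissible}}|f(\xi)-f(\eta)|\,,\qquad
\dinf=\inf_\tau d_\tau\,,\qquad\dsup=\sup_\tau d_\tau\,.
\]
The value $\infty$ is allowed. In \cite{KLS} the metrics of the privileged case carry a tilde. The formulas below are those of \cite[Section~4]{KS} and \cite[Section~4]{KLS}. We prove them because a node may now have infinitely many branches, not all of them open.

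\begin{prop}
\label{prop-form}
For $\xi\ne\eta$ and $N=N(\xi,\eta)$ we have $\dinf(\xi,\eta)=\delta(N)$ and
\begin{equation}
\label{eq-dsup}
\dsup(\xi,\eta)=\delta(N)+\sum_{n\in B(\xi),\,n>N}\delta(n)+\sum_{n\in B(\eta),\,n>N}\delta(n)\,.
\end{equation}
\end{prop}
\begin{proof}
Let $u=\xi|_N$. Let $V_\tau(\xi)$ be the set of nodes $v$, longer than $u$ and prefixes of $\xi$, such that $\tau(v)$ and $\xi$ lie in different branches of $v$. Define $V_\tau(\eta)$ likewise. We claim that
\begin{equation}
\label{eq-dtau}
d_\tau(\xi,\eta)=\delta(N)+\sum_{v\in V_\tau(\xi)}\delta(|v|)+\sum_{v\in V_\tau(\eta)}\delta(|v|)\,.
\end{equation}

Let $u=v_0,v_1,\dots$ be the successive nodes along $\xi$, and let $z_i$ represent the branch of $v_i$ containing $\xi$. For $i\ge1$ we have $z_{i-1}=\tau(v_i)$. So $z_{i-1}$ and $z_i$ are joined by an edge at $v_i$ if $v_i\in V_\tau(\xi)$, and are equal otherwise. The sequence $(z_i)$ converges to $\xi$ or ends at $\xi$. There is a similar sequence for $\eta$, and the two initial points are joined by an edge at $u$. By continuity of admissible functions, $d_\tau(\xi,\eta)$ is at most the right side of \eqref{eq-dtau}.

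For the reverse inequality we may assume, by symmetry, that $\tau(u)$ and $\xi$ lie in different branches of $u$. For $v\in V_\tau(\xi)\cup\{u\}$ choose a clopen union $C_v$ of branches of $v$ which contains $\xi$ but neither $\eta$ nor $\tau(v)$. If the branch containing $\xi$ is a cylinder, take this branch. Otherwise take $[\xi|_M]$ with $M$ large. This is a union of branches, because no complete first return to $v$ is a prefix of $\xi$.

The indicator function $1_{C_v}$ has equal values at the ends of every edge at a node $w\ne v$. Indeed, if $w$ is not a prefix of $v$, then $[w]$ is disjoint from $[v]$ or lies in one branch of $v$. If $w$ is a proper prefix of $v$, then a representative of a branch of $w$ which lies in $[v]$ equals $\tau(v)\notin C_v$.

Choose sets $C'_v$ for $v\in V_\tau(\eta)$ in the same way, exchanging $\xi$ and $\eta$. Then each finite sum $\sum\delta(|v|)1_{C_v}-\sum\delta(|v|)1_{C'_v}$ over distinct nodes is admissible. Evaluating it at $\xi$ and $\eta$ gives the corresponding partial sum of \eqref{eq-dtau}. This proves the claim.

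If $\tau$ comes from a dense sequence beginning with $\xi,\eta$, both sets $V_\tau$ are empty. This gives $\dinf$. Next, these sets consist of branching nodes. Given finitely many branching nodes longer than $u$ along $\xi$ and $\eta$, pick for each one a point in a branch not containing $\xi$, respectively $\eta$. Begin a dense sequence with these points, in order of increasing length of the nodes. Then all the given nodes occur in \eqref{eq-dtau}, and \eqref{eq-dsup} follows.
\end{proof}

We will often use the following consequence. If $B(\xi)$ has $m\ge1$ elements in $[a,b]$, and $N(\xi,\eta)$ is the smallest of them, then
\begin{equation}
\label{eq-test}
\dsup(\xi,\eta)\ge m\,\delta(b)\,,\qquad\dinf(\xi,\eta)\le\delta(a)\,.
\end{equation}

\section{Characterization of bounded powers}
\label{sec-char}

\subsection{A general criterion}

A weight has {\em positive decrease} if there is an integer $\lambda$ such that $\delta(\lambda n)\le\delta(n)/2$ for all $n\ge1$. Define
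\[
h(n)=\max\{0\le j\le n:\delta(n-j)<2\delta(n)\}\,,\qquad H(n)=\max_{m\le n}h(m)\,.
\]

\begin{thm}
\label{thm-crit}
Assume $(S_K)$, let $\delta$ have positive decrease, and let $0<r\le1$. There is a constant $C$ with $\dsup\le C\dinf^{\,r}$ if and only if
\[
S:=\sup_n\frac{h(n)\,\delta(n)^{1-r}}{\rho(n)}<\infty\,.
\]
The necessity of this condition requires neither $(S_K)$ nor positive decrease.
\end{thm}
\begin{proof}
Suppose that $\dsup\le C\dinf^{\,r}$. Fix $n$ and put $m=\lfloor h(n)/\rho(n)\rfloor$. By Lemma~\ref{lem-low}, some $B(\xi)$ has at least $m$ elements in $[n-h(n),n]$. So \eqref{eq-test} gives $m\delta(n)\le C(2\delta(n))^r$. Hence $S\le2C+\delta(0)^{1-r}$.

Suppose now that $S<\infty$, and fix $\xi$ and $N$. For $k\ge0$ put $\epsilon_k=2^{-k-1}\delta(N)$ and $I_k=\{n>N:\epsilon_k<\delta(n)\le2\epsilon_k\}$. A non-empty $I_k$ is an interval $[a,b]$ with $\delta(a)<2\delta(b)$, whence $b<\lambda a$. It splits into at most $J=1+\lceil\log_{3/2}\lambda\rceil$ intervals $[a',b']$ with $b'\le3a'/2$. For $n\in[a',b']$ we have $n-a'\le h(n)$, so $(n-a')/\rho(n)\le S\epsilon_k^{r-1}$. By Lemma~\ref{lem-up},
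\[
\sum_{n\in B(\xi),\,n>N}\delta(n)\le JK\sum_{k\ge0}(2+S\epsilon_k^{r-1})\,2\epsilon_k
\le JK\Bigl(4\delta(0)^{1-r}+\frac{2S}{2^r-1}\Bigr)\delta(N)^r\,.
\]
We conclude with Proposition~\ref{prop-form}.
\end{proof}

\subsection{The optimal class of weights}

\begin{thm}
\label{thm-char}
In the privileged case, the following conditions on a weight $\delta$ are equivalent.
\begin{enumerate}[(i)]
\item For every subshift, $\dsup$ and $\dinf$ are Lipschitz equivalent if and only if the subshift has essentially bounded powers.
\item For every minimal aperiodic subshift on two letters, $\dsup$ and $\dinf$ are Lipschitz equivalent if and only if the subshift has bounded powers.
\item $\delta$ has positive decrease and $\liminf_n H(n)/n>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (iii). By Theorem~\ref{thm-crit}, Lipschitz equivalence means that $h/\rho$ is bounded. As $\rho$ is non-decreasing, this is the same as $H/\rho$ being bounded. Since $H(n)\le n$ and $\liminf H(n)/n>0$, it amounts to $\inf\rho(n)/n>0$. Lemma~\ref{lem-pow} now gives (i), and shows that (i) implies (ii).

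Assume (ii), and first take $c(k)=k\bmod2$. By Lemma~\ref{lem-toep}~(iii), $\Xi_c$ has bounded powers. By Lemma~\ref{lem-toep}~(i) and \eqref{eq-rec}, $B(x)$ meets $(n,3n]$ for every $n\ge1$. If $\delta$ does not have positive decrease, then for every $m$ there is an $n\ge1$ with $\delta(3^mn)>\delta(n)/2$. Then \eqref{eq-test} gives a pair with $\dsup/\dinf\ge m/2$, contradicting (ii). So $\delta$ has positive decrease.

Suppose that $\liminf H(n)/n=0$. For each $j\ge1$ there are arbitrarily large $n$ with $H(n)\le2^{-j-2}n$. If $2^{k+j+1}\le n<2^{k+j+2}$ for such an $n$, then $H(2^{k+j+1})\le2^k$. We can thus choose integers $k_j$ with
\[
k_{j+1}>k_j+j\,,\qquad H(2^{k_j+j+1})\le2^{k_j}\,.
\]
Let $c$ have the blocks $[k_j,k_j+j)$, all its other blocks being of length $1$. By Lemma~\ref{lem-toep}~(ii), $\Xi_c$ has unbounded powers. If $\rho(n)\le n/3$, then Lemma~\ref{lem-toep}~(iv) provides a $j$ with $h(n)\le H(2^{k_j+j+1})\le2^{k_j}\le\rho(n)$. For all other $n$ we have $h(n)\le n<3\rho(n)$. By Theorem~\ref{thm-crit} the metrics are Lipschitz equivalent, which again contradicts (ii).
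\end{proof}

\begin{rem}{\em
The weights of \cite{KLS} satisfy $\delta(ab)\le\overline c\,\delta(a)\delta(b)$ and $\delta(2a)\ge\underline c\,\delta(a)$. The first inequality gives positive decrease. The second gives $\liminf H(n)/n>0$: if $[n/2,n]$ is cut into a large fixed number of equal pieces, $\delta$ drops by a factor less than $2$ on one of them. The weight $1/((n+1)\log(n+2))$ satisfies (iii) but is not submultiplicative.

Other weights detect other growth rates. For $\alpha>1$ and $\delta(n)=\exp(-n^{1-1/\alpha})$, $h(n)$ is of order $n^{1/\alpha}$. In the absence of isolated periodic points, Lipschitz equivalence then holds if and only if $Q_\alpha<\infty$.
}\end{rem}

\subsection{Right-special words}

Let $p(n)$ be the number of words of length $n$ in $\Ll$.

\begin{prop}
\label{prop-rs}
Consider the right-special case.
\begin{enumerate}[(i)]
\item Let $\Xi$ be minimal and aperiodic with $p(n)=O(n)$, and let $\delta$ satisfy condition (iii) of Theorem~\ref{thm-char}. Then $\dsup$ and $\dinf$ are Lipschitz equivalent if and only if $\Xi$ has bounded powers.
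\item Let $f:\NM\to[1,\infty)$ tend to infinity, and let $\delta(n)=1/(n+1)$. There is a minimal aperiodic subshift with bounded powers and $p(n)\le8nf(n)$ for $n\ge1$, for which $\dsup$ and $\dinf$ are not Lipschitz equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Cassaigne's theorem \cite{Ca}, an infinite word with $p(n)=O(n)$ has $p(n+1)-p(n)$ bounded. This difference bounds the number of right-special words of length $n$, so $(S_K)$ holds for some $K$. The first paragraph of the proof of Theorem~\ref{thm-char} applies.

(ii) For $j\ge1$ put $e_j=j+2^j$. Let $(y^j_s)_{s\ge0}$ be the sequence of period $2^{e_j}$ which repeats the concatenation of all binary words of length $2^j$. Choose $k_j$ with $k_{j+1}>k_j+e_j$ and such that $f(n)\ge2^{e_j}$ for $n\ge2^{k_j}$. Put $z_i=y^j_s$ if $i=2^{k_j}(2s+1)$, and $z_i=0$ for all other $i\ge1$. Let $\Xi$ be the orbit closure of $\xi$, where $\xi_i=(\nu(i)\bmod2,\,z_i)$.

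Each letter of $\xi$ repeats periodically, so $\Xi$ is minimal. Lemma~\ref{lem-toep}~(iii), applied to the first coordinate, shows that it has bounded powers and hence is aperiodic.

Let $2^{k-1}<n\le2^k$, and let $j$ be maximal with $k_j<k$. If there is no such $j$, read $e_j=0$. A window of length $n$ contains at most one multiple of $2^k$. Its other letters are determined by its position modulo $2^{k+e_j}$. As there are four letters, $p(n)\le4\cdot2^{k+e_j}\le8nf(n)$.

Now fix $j$, put $L=2^{k_j+j+1}$, and consider the words $\xi_{sL+1}\cdots\xi_{sL+L-1}$ for $s\ge0$. They coincide outside the $2^j$ positions of valuation $k_j$, because $2^{k_l+1+e_l}$ divides $L$ for $l<j$. At those positions their second coordinates run through all binary words. So the prefix of $\xi$ preceding any of these positions is right-special, and $B(\xi)$ has at least $2^{j-1}$ elements in $[L/2,L-1]$. By \eqref{eq-test}, some pair has $\dsup/\dinf\ge2^{j-2}$.
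\end{proof}

\section{Growth of powers and optimal constants}
\label{sec-growth}

In this section we assume $(S_1)$. This covers the privileged metrics of all subshifts, and the right-special metrics of Sturmian and Arnoux--Rauzy subshifts.

\subsection{Two estimates}

Put
\[
\Delta(N,n)=\sum_{N<i\le n}\delta(i)\,,\qquad T(N)=\sup_\xi\sum_{n\in B(\xi),\,n>N}\delta(n)\,.
\]
If $N\le n_0<\dots<n_m\le M$ are integers with gaps at least $s$, then monotonicity of $\delta$ gives
\begin{equation}
\label{eq-space}
\sum_{j=1}^m\delta(n_j)\le\frac{\Delta(N,M)}{s}\,.
\end{equation}

\begin{lemma}
\label{lem-above}
Let $N=N(\xi,\eta)\ge1$. At most one of $R_\xi(N)$ and $R_\eta(N)$ is less than or equal to $N/2$. For every integer $L\ge2$,
\[
\dsup(\xi,\eta)\le\max_{N\le n\le LN}\frac{\Delta(N,n)}{\rho(n)}+3\delta(N)+\frac4N\Delta(N,LN)+2T(LN)\,.
\]
\end{lemma}
\begin{proof}
If both return times were at most $N/2$, then by Lemma~\ref{lem-FW} the points $\xi$ and $\eta$ would begin with the same complete first return to $\xi|_N$. They would lie in the same branch of $\xi|_N$, which is not the case.

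Call $n\in B(\xi)\cap(N,LN]$ {\em slow} if $R_\xi(n)\le N/2$, and similarly for $\eta$. By \eqref{eq-chain}, the other elements of $B(\xi)\cap(N,LN]$ are more than $N/2$ apart. By \eqref{eq-space} they contribute at most $\delta(N)+\frac2N\Delta(N,LN)$ to \eqref{eq-dsup}. The same holds for $\eta$.

By the first claim, at most one of the two points has slow elements. Suppose that $\xi$ has the slow elements $n_1<\dots<n_m$, and put $n_0=N$. Lemma~\ref{lem-FW}, applied with both points equal to $\xi$, shows that $R_\xi(n_j)$ has the same value $q$ for $j=0,\dots,m$. So the gaps between the $n_j$ are at least $q$, and $q\ge\rho(n_m)$. By \eqref{eq-space} the slow elements contribute at most $\Delta(N,n_m)/\rho(n_m)$. The remaining terms of \eqref{eq-dsup} sum to at most $\delta(N)+2T(LN)$.
\end{proof}

\begin{lemma}
\label{lem-below}
Let $\xi|_n\in\Ll^*$, $R_\xi(n)\le q$ and $N+q\le n$. There is an $\eta$ with $N\le N(\xi,\eta)<N+q$ and
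\[
\dsup(\xi,\eta)\ge\frac{\Delta(N,n)}{q}-\delta(N)\,.
\]
\end{lemma}
\begin{proof}
Let $m=\lfloor(n-N+1)/q\rfloor\ge1$. By Lemma~\ref{lem-low}, $B(\xi)$ meets $[N+(j-1)q,N+jq-1]$ for $j=1,\dots,m$. Choose $\eta$ with $N(\xi,\eta)$ in the first of these intervals. Since $N+(m+1)q-1\ge n$,
\[
\dsup(\xi,\eta)\ge\sum_{j=1}^m\delta(N+jq-1)\ge\frac{\Delta(N+q-1,n)}{q}\ge\frac{\Delta(N,n)}{q}-\delta(N)\,.\qedhere
\]
\end{proof}

\subsection{The exact formula}

A positive sequence $f$ is {\em regularly varying of index $\beta$} if $f(\lfloor yn\rfloor)/f(n)\to y^\beta$ for every $y>0$. The convergence is then locally uniform in $y$ \cite[Sections~1.5 and~1.9]{BGT}. For $t>0$ and $0\le\gamma<\min(1,t)$ put
\[
I(y)=\int_1^yx^{-t}\,dx\,,\qquad\kappa(t,\gamma)=\max_{y\ge1}\,y^{\gamma-1}I(y)\,.
\]
Differentiation gives
\[
\kappa(t,\gamma)=\frac1{t-\gamma}\Bigl(\frac{1-\gamma}{t-\gamma}\Bigr)^{\frac{1-\gamma}{t-1}}\quad(t\ne1)\,,\qquad\kappa(1,\gamma)=\frac1{e(1-\gamma)}\,.
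\]
Given a positive sequence $g$, we compare the following two elements of $[0,\infty]$:
\[
P_g=\limsup_{n\to\infty}\frac{n}{g(n)\rho(n)}\,,\qquad
\Lambda_g=\limsup_{N(\xi,\eta)\to\infty}\frac{\dsup(\xi,\eta)}{g(N(\xi,\eta))\,\dinf(\xi,\eta)}\,.
\]
For $g\equiv1$ we write $P$ and $\Lambda$. Thus $P$ is the asymptotic size of the powers, and $\Lambda$ is the asymptotic Lipschitz constant.

\begin{thm}
\label{thm-exact}
Assume $(S_1)$, and let the weight $\delta$ be regularly varying of index $-t<0$.
\begin{enumerate}[(i)]
\item Let $g$ tend to infinity and be regularly varying of index $\gamma$, with $0\le\gamma<\min(1,t)$. Then
\[
\Lambda_g=\kappa(t,\gamma)\,P_g\,.
\]
\item If moreover $\Xi$ is minimal, then for all $\xi$ in a dense $G_\delta$ set the upper limit as $\eta\to\xi$ has this same value.
\item There is a constant $C_t$, depending only on $t$, such that
\[
\kappa(t,0)P-1\le\Lambda\le\kappa(t,0)P+C_t\,I(P+2)\,.
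\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $g$ be as in (i), or let $g\equiv1$ and $\gamma=0$. Write $\kappa=\kappa(t,\gamma)$. By regular variation,
\begin{equation}
\label{eq-riem}
\frac{\Delta(N,\lfloor yN\rfloor)}{N\delta(N)}\longrightarrow I(y)\qquad\text{locally uniformly in }y\ge1\,.
\end{equation}

{\em Upper bounds.} We may assume $P_g<\infty$. For large $a$ we have $g(a)\ge1$, and $n/\rho(n)\le2(P_g+1)g(a)$ for $a\le n\le3a/2$. By Lemma~\ref{lem-up}, each $B(\xi)$ then has at most $4(P_g+1)g(a)$ elements in $[a,3a/2]$. Put $a_0=N$ and $a_{k+1}=\lfloor3a_k/2\rfloor$. For large $N$ and all $k$ we have $(g\delta)(a_{k+1})\le\theta\,(g\delta)(a_k)$, where $\theta=(3/2)^{(\gamma-t)/2}<1$. Summing over $k$ gives
\[
T(N)\le C_0(P_g+1)\,g(N)\delta(N)\,,\qquad C_0=\frac4{1-\theta}\,.
\]
Fix $L$. By \eqref{eq-riem}, uniformly for $n=yN$ with $1\le y\le L$,
\[
\frac{\Delta(N,n)}{\rho(n)\,g(N)\delta(N)}
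=\frac{n}{g(n)\rho(n)}\bigl(y^{\gamma-1}I(y)+o(1)\bigr)\le\kappa P_g+o(1)\,.
\]
Lemma~\ref{lem-above} therefore yields
\[
\Lambda_g\le\kappa P_g+\frac{3+4I(L)}{\lim g}+2C_0(P_g+1)L^{\gamma-t}\,.
\]
If $g\to\infty$, the middle term vanishes and we let $L\to\infty$. If $g\equiv1$, take $L=\lceil P\rceil+2$. Then $(P+1)L^{-t}\le(L-1)L^{-t}\le I(L)\le I(P+2)+1$. As $I(P+2)\ge I(2)>0$, the upper bound in (iii) follows.

{\em Lower bounds.} We may assume $P_g>0$. Let $n\to\infty$ along a sequence realizing $P_g$. Put $q=\rho(n)$, and choose $\xi$ with $\xi|_n\in\Ll^*$ and $R_\xi(n)=q$. Let $y>1$ realize the maximum $\kappa$, and put $N=\lfloor n/y\rfloor$. By \eqref{eq-riem},
\begin{equation}
\label{eq-lim}
\frac{\Delta(N,n)}{q\,g(N)\delta(N)}\longrightarrow\kappa P_g\,.
\end{equation}
If $g\to\infty$, then $q=o(n)$. So Lemma~\ref{lem-below} applies and gives points $\eta$ with $N(\xi,\eta)/N\to1$. By \eqref{eq-lim}, the ratios defining $\Lambda_g$ have lower limit at least $\kappa P_g$ along these pairs. This proves (i).

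Let $g\equiv1$. We may assume $\kappa P>1$. Since $\Delta(N,n)\le(n-N)\delta(N)$, \eqref{eq-lim} forces $N+q\le n$ eventually. The points given by Lemma~\ref{lem-below} satisfy $\dinf(\xi,\eta)\le\delta(N)$. Hence $\Lambda\ge\kappa P-1$, which completes (iii).

{\em Proof of (ii).} Fix $k\in\NM$ and a number $b<\kappa P_g$. Let $U$ be the set of $\xi$ for which some $\eta$ with $N(\xi,\eta)\ge k$ makes the ratio defining $\Lambda_g$ exceed $b$. This set is open. Indeed, a finite partial sum of \eqref{eq-dsup} already gives the strict inequality, and it depends only on a prefix of $\xi$.

To see that $U$ is dense, let $v\in\Ll$. By minimality there is a $J$ such that every $\xi$ satisfies $\sigma^j\xi\in[v]$ for some $j\le J$. In the proof of the lower bound, replace $\xi$ by $\sigma^j\xi$ and $n$ by $n-J$, keeping $q$ and $N$. The hypotheses of Lemma~\ref{lem-below} and the limit \eqref{eq-lim} are unaffected. So $U$ meets $[v]$. Baire's theorem, applied to all $k$ and all rational $b$, gives (ii) when $P_g>0$. When $P_g=0$, (ii) is immediate from (i).
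\end{proof}

\begin{cor}
\label{cor-holder}
Assume $(S_1)$, and let $\Xi$ have no isolated periodic point. Let $\alpha>1$, $t>1-1/\alpha$ and $\delta(n)=(n+1)^{-t}$, and put $r=1-\frac{\alpha-1}{\alpha t}$. Then $\dsup\le C\dinf^{\,r}$ for some $C$ if and only if $Q_\alpha<\infty$, and
\[
\limsup_{\dinf(\xi,\eta)\to0}\frac{\dsup(\xi,\eta)}{\dinf(\xi,\eta)^r}=\kappa\bigl(t,1-\tfrac1\alpha\bigr)\,Q_\alpha^{1/\alpha}\,.
\]
\end{cor}
\begin{proof}
Here $h(n)$ is of order $n$, and $g(n):=\delta(n)^{r-1}=(n+1)^{1-1/\alpha}$. By Lemma~\ref{lem-pow}, $P_g=Q_\alpha^{1/\alpha}$. Apply Theorems~\ref{thm-crit} and~\ref{thm-exact}.
\end{proof}

\begin{rem}
\label{rem-GKMSS}{\em
For the right-special metrics of a Sturmian subshift, the quantity studied in \cite{GKMSS} is
\[
\psi(r)=\sup_\xi\ \limsup_{\eta\to\xi}\ \dsup(\xi,\eta)/\dinf(\xi,\eta)^r\,.
\]
Theorem~\ref{thm-exact}~(ii) gives $\psi(r)=\kappa(t,1-1/\alpha)Q_\alpha^{1/\alpha}$ for $r$ as in the corollary and all $t>1-1/\alpha$. For $t<1$ this sharpens their Theorem~3.1, and the corollary shows that the H\"older estimate is in fact uniform.

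For $t>1$, Theorem~3.2 and Corollary~3.3 of the arXiv version of \cite{GKMSS} give $1/\alpha$ as the critical exponent. This disagrees with our exponent $r>1/\alpha$. For $t>\alpha/(\alpha-1)$, the trivial bound $\dsup\le2\sum_{n\ge N}\delta(n)=O(\dinf^{1-1/t})$ already shows that $1/\alpha$ is not critical.

It is conjectured in \cite{GKMSS} that their Theorems~3.1 and~3.2 persist for $\delta(n)=\ell(n)n^{-t}$ with $\ell$ slowly varying. Taking $g=\delta^{r-1}$ in Theorem~\ref{thm-exact}, we find
\[
\psi(r)=\kappa\bigl(t,1-\tfrac1\alpha\bigr)\,\limsup_{n\to\infty}\frac{n^{1/\alpha}\,\ell(n)^{1-r}}{\rho(n)}\,.
\]
If $\ell(n)\sim\log n$ and $0<Q_\alpha<\infty$, this is infinite, whereas the conjecture predicts a finite value. So the conjecture is false as stated, and the last formula is its correct form.
}\end{rem}

\subsection{The Lipschitz case}

For $t=1$, Theorem~\ref{thm-exact}~(iii) says that $\Lambda=P/e+O(\log(P+2))$. The error term cannot be reduced, and $\Lambda$ is not a function of $P$.

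\begin{prop}
\label{prop-sharp}
Consider the privileged case with $\delta(n)=1/(n+1)$. Let $D=2^m$ with $m\ge3$. There are two minimal aperiodic subshifts with $P=2D-1$, one with $\Lambda\ge\frac Pe+\frac2e\log P-O(1)$ and the other with $\Lambda\le\frac Pe+O(1)$. The implied constants are absolute.
\end{prop}
\begin{proof}
If all blocks of $c$ have length at most $m$, and infinitely many have length $m$, then $P=2D-1$ for $\Xi_c$ by Lemma~\ref{lem-toep}~(ii) and~(iii).

{\em First subshift.} Let all blocks have length $m$. Let $k$ be a multiple of $m$, and put $q=2^k$ and $j=\lfloor2D/e\rfloor<D$. Let $\xi$ begin with the word $w\,c(k)\,w$ of Lemma~\ref{lem-toep}~(ii), which has length $2Dq-1$ and period $q$. Let $\eta=\sigma^{(D-j)q}x$. Since $x_{Dq}\ne c(k)$, the longest common prefix of $\xi$ and $\eta$ has length $jq-1$.

By Lemma~\ref{lem-low}, $B(\xi)$ meets $[(i-1)q,iq-1]$ for $1\le i\le2D-1$. In particular $(j-1)q\le N(\xi,\eta)<jq$. The word $x|_{D^2q-1}$ has period $Dq$, so $R_\eta((D-2)Dq)\le Dq$. Hence $B(\eta)$ meets $[(i-1)Dq,iDq-1]$ for $2\le i\le D-2$. By \eqref{eq-dsup},
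\[
\frac{\dsup(\xi,\eta)}{\dinf(\xi,\eta)}\ge(j-1)\Bigl(\sum_{i=j}^{2D-1}\frac1i+\frac1D\sum_{i=2}^{D-2}\frac1i\Bigr)
\ge\Bigl(\frac{2D}e-2\Bigr)\Bigl(1+\frac1D\log\frac{D-1}2\Bigr)\,.
\]
Letting $k\to\infty$ gives the first bound.

{\em Second subshift.} Let $c$ have the blocks $[k_j,k_j+m)$, where $k_{j+1}-k_j\to\infty$, and let all other blocks have length $1$. Put $q_j=2^{k_j}$. Say that $n$ is of {\em type $j$} if $q_j\le\rho(n)\le n/3$ and $n<2Dq_j$. By Lemma~\ref{lem-toep}~(iv), every $n$ with $\rho(n)\le n/3$ has a type.

Let $N=N(\xi,\eta)$ be large, let $j$ be minimal with $2Dq_j>N$, and put $y=2Dq_j/N$. We estimate the two sums in \eqref{eq-dsup} by means of \eqref{eq-chain}. In each sum, the elements without a type grow by factors of at least $4/3$, and contribute at most $4/N$. There are at most $2D$ elements of each type $i>j$, and together they contribute at most $\sum_{i>j}2D/q_i=o(1/N)$.

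The elements of type $j$ are at least $q_j$ apart. By Lemma~\ref{lem-above}, in one of the two sums they are also more than $N/2$ apart. Using \eqref{eq-space} and $\Delta(N,yN)\le\log y$, we obtain
\[
N\dsup(\xi,\eta)\le11+o(1)+\Bigl(\frac{2D}y+\min\Bigl(\frac{2D}y,2\Bigr)\Bigr)\log y\,.
\]
The last term is at most $2D/e+6$ if $y\le e^3$, and at most $12D/e^3<2D/e$ if $y\ge e^3$. Hence $\Lambda\le2D/e+17$.
\end{proof}

\section{Spectral triples}
\label{sec-triple}

We briefly place the results in the setting of \cite[Section~7]{KLS}. Let $E$ be the set of oriented edges of an approximation graph. For $e\in E$, let $s(e)$ be its source, $l(e)$ its length and $e^{\rm op}$ its reverse. On $\ell^2(E)$ put
\[
\pi_\tau(f)\varphi(e)=f(s(e))\varphi(e)\,,\qquad{\mathcal D}\varphi(e)=l(e)^{-1}\varphi(e^{\rm op})\,.
\]
A function $f$ is admissible exactly when $\|[{\mathcal D},\pi_\tau(f)]\|\le1$, so $d_\tau$ is given by Connes' distance formula.

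The operator ${\mathcal D}$ has compact resolvent when every node has finitely many branches. This holds in the right-special case, and in the privileged case for minimal subshifts. It can fail in the privileged case for other subshifts, and our results are then statements about the metrics only.

Under the hypotheses of Corollary~\ref{cor-holder}, $Q_\alpha<\infty$ implies that all the distances $d_\tau$ satisfy one H\"older estimate, and $Q_\alpha$ can be recovered from them. Our formulas stop short of the boundary case $t=1-1/\alpha$, where $r=0$. That case is tied to the question, raised in \cite{KS}, of when $\dsup$ is merely continuous, and we do not settle it. We also make no claim for the tilings of \cite{Sa}, since the exact constant rests on the one-dimensional Lemma~\ref{lem-FW}.

\end{document}
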